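\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HOM}{\mathscr{H}om}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\pair}[2]{\langle #1_\bullet,#2_\bullet\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\ed}{expdim}

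\begin{document}

\title[Irreducibility and normality of nested Quot schemes]{A short proof of the irreducibility and normality of nested Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60}
\keywords{Quot schemes, nested Quot schemes}

\begin{abstract}
Fix a vector bundle $E$ of rank $r$ on a smooth complex projective curve of positive genus, and integers $r>k_1>\dots>k_l>0$. Chains of quotients $E\onto F_1\onto\cdots\onto F_l$, with $F_i$ of rank $k_i$ and degree $d_i$, form a nested Quot scheme. We give a short proof that it is an integral, normal, local complete intersection of the expected dimension once every $d_i$ exceeds an explicit constant depending only on $E$. This contains the theorems of Rasul and Sebastian for $d_1\gg d_2\gg0$ and $d_2\gg d_1\gg0$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\geqslant1$ and a vector bundle $E$ on it, of rank $r$ and degree $e$. For $0<k<r$, the quotients of $E$ of rank $k$ and degree $d$ form a projective scheme $\Q^k_d(E)$. For large $d$ it is irreducible and generically smooth. This is due to Bertram, Daskalopoulos and Wentworth \cite{BDW} for trivial $E$, and to Popa and Roth \cite{PR} in general. Gangopadhyay and Sebastian \cite{GS} showed that it is also a normal, locally factorial, local complete intersection for large $d$.

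More generally, fix ranks $r>k_1>\dots>k_l>0$ and degrees $d_1,\dots,d_l$. The nested Quot scheme, or hyperquot scheme,
$$\Q:=\Q^{k_1,\dots,k_l}_{d_1,\dots,d_l}(E)$$
parametrizes chains $E\onto F_1\onto\cdots\onto F_l$ with $\rk F_i=k_i$ and $\deg F_i=d_i$. With $k_0:=r$ and $d_0:=e$, its expected dimension is
\begin{equation}\label{expdim}
\ed\Q:=\sum_{i=1}^l\big[d_ik_{i-1}-d_{i-1}k_i+k_i(k_{i-1}-k_i)(1-g)\big]\,.
\end{equation}
Its virtual class and virtual intersection numbers are studied in \cite{MR} and \cite{OSX}. The open part where all $F_i$ are locally free is a space of parabolic reductions of $E$. Holla \cite{Hol}, building on work of Harder, proved that such spaces are irreducible for sufficiently positive numerical types.

Rasul and Sebastian \cite{RS} proved that $\Q^{k_1,k_2}_{d_1,d_2}(E)$ is an integral local complete intersection of the expected dimension in two ranges. For $d_1\gg d_2\gg0$ they also proved normality, and this case extends to longer chains. For $d_2\gg d_1\gg0$ they showed that the map to $\Q^{k_1}_{d_1}(E)$ is a local complete intersection morphism, and they proved normality when $k_1+k_2>r$ and $k_1-k_2\geqslant2$.

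We prove all of these statements by one argument, which needs no relation among the degrees and no further condition on the ranks. Fix a point $x\in C$. Let $m\geqslant0$ be the least integer such that $E(mx)$ and $E(mx)\otimes\omega_C^{-1}$ are globally generated and $H^1(E(mx))=0$. Put
\begin{equation}\label{constant}
c(E):=3\big(e+rm+\dim\Ext^1(E,E)\big)\,.
\end{equation}

\begin{theorem*}[Theorem \ref{main}]
Suppose that $\delta:=\min_i d_i-c(E)$ is positive.
\begin{enumerate}
\item $\Q$ is irreducible of dimension $\ed\Q$.
\item The map $\Q\to\Q^{k_1,\dots,k_{l-1}}_{d_1,\dots,d_{l-1}}(E)$ which forgets $F_l$ is a local complete intersection morphism, and $\Q$ is a local complete intersection.
\item $\Q$ is integral, and its singular locus has codimension at least $\delta$.
\item $\Q$ is normal if $\delta\geqslant2$.
\end{enumerate}
\end{theorem*}

For $l=1$ the target in (2) is a point. The two main theorems of \cite{RS} follow by taking $l=2$ and, in the notation of that paper, $d(E,k_2)=\gamma=\beta=c(E)+2$ and $\xi=0$. The theorem of \cite[Section 3]{RS} on families of bundles is a tool there. Here it is a consequence, see Corollary \ref{relative}.

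The proof works with the kernels $S_i\subset E$ of the quotients. Section 2 bounds tangent spaces from above and counts local equations. Section 3 shows that the open set $U\subset\Q$ where $\Ext^1(S_l,E)=0$ is irreducible or empty, for all degrees. Outside $U$, Serre duality forces $S_l$ to meet a line subbundle $L\subset E$ taken from a fixed family. The main point, in Section 4, is that meeting $L$ imposes at least $\min_i d_i$ conditions, up to a constant. Hence $U$ is dense and has a small complement, and the Theorem follows in Section 5. We use no stable bundles, and quotients with torsion need no separate treatment. We also do not use the results of \cite{PR} and \cite{GS} on $\Q^k_d(E)$, on which \cite{RS} relies: the case $l=1$ is proved along with the others.

Several ideas come from earlier work. The plan of showing that an exceptional locus is too small to contain a component, and the use of Serre duality to describe that locus, are those of \cite{PR} and \cite{RS}, where they are applied to the quotients. The two-term complex in Lemma \ref{hom} appears in \cite{MR}. Lemma \ref{equations} is standard (compare \cite[I.5]{Kol} and \cite{MO}). Proposition \ref{open} adapts the classical parametrization of bundles by matrix divisors \cite{BGL}. The map with affine fibers in Lemma \ref{line} is the analogue of one used for quiver Grassmannians in \cite{CC}.

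\medskip
\noindent\textbf{Notations.}
Schemes are of finite type over $\C$, points are closed, varieties are integral and sheaves are coherent. We omit pullbacks along projections from the notation. We write $\hom$ and $\ext^1$ for the dimensions of $\Hom$ and $\Ext^1$, and we put $M:=\OO_C(-mx)$ and $h:=\ext^1(E,E)$.

\section{Preliminaries}

For sheaves $A,B$ on $C$, put $\chi(A,B):=\hom(A,B)-\ext^1(A,B)$. By Riemann--Roch,
\begin{equation}\label{RR}
\chi(A,B)=\rk A\deg B-\rk B\deg A+\rk A\,\rk B\,(1-g)\,.
\end{equation}
Since $\Ext^2$ vanishes on $C$, we have
\begin{equation}\label{mono}
\ext^1(A',B')\leqslant\ext^1(A,B)\qquad\text{whenever }A'\subset A\text{ and }B\onto B'\,.
\end{equation}
We shall use that a map of $T$-flat sheaves on $C\times T$ which is injective on every fiber $C\times\{t\}$ has $T$-flat cokernel.

A \emph{flag} $A_\bullet$ in a vector bundle $A$ is any chain of subsheaves
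$$0=A_0\subset A_1\subset\dots\subset A_l\subset A\,.$$
The $A_i$ need not be distinct or saturated. The \emph{type} of the flag is the list of their ranks and degrees. We regard points of $\Q$ as flags $S_\bullet$ in $E$, with $F_i=E/S_i$.

Given flags $A_\bullet$ in $A$ and $B_\bullet$ in $B$, let $H(A_\bullet,B_\bullet)$ be the vector space of tuples $(f_i:A_i\to B/B_i)_{1\leqslant i\leqslant l}$ such that $f_i$ and $f_{i+1}$ induce the same map $A_i\to B/B_{i+1}$ for all $i<l$. Put
$$\pair AB:=\sum_{i=1}^l\chi(A_i/A_{i-1},B/B_i)\,.$$
For fixed $A$ and $B$ this depends only on the two types. By \eqref{RR}, we have $\pair SS=\ed\Q$ for $S_\bullet\in\Q$.

The flags in $A$ of the same type as $A_\bullet$ form a projective nested Quot scheme $\Q(A_\bullet)$. Its tangent space at $A_\bullet$ is $H(A_\bullet,A_\bullet)$, see \cite[Sections 2.2 and 2.3]{MR}.

\begin{lemma}\label{hom}
We have $\dim H(A_\bullet,B_\bullet)\leqslant\pair AB+\ext^1(A_l,B)$. In particular,
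$$\dim\Q(A_\bullet)\leqslant\pair AA+\ext^1(A,A)\,.$$
\end{lemma}

\begin{proof}
By definition $H(A_\bullet,B_\bullet)=H^0(\mathcal H)$, where $\mathcal H$ is the kernel of the difference map
$$\bigoplus_{i=1}^l\HOM(A_i,B/B_i)\longrightarrow\bigoplus_{i=1}^{l-1}\HOM(A_i,B/B_{i+1})\,.$$
Each $A_i$ is locally free, so $\HOM(A_i,B/B_i)\to\HOM(A_i,B/B_{i+1})$ is surjective. Solving locally for $f_{l-1},\dots,f_1$ in turn, we see that the difference map is surjective. Hence $\chi(\mathcal H)=\pair AB$.

The natural map $\HOM(A_l,B)\to\mathcal H$ is surjective at the generic point of $C$. Indeed, take a basis of the generic fiber of $A_l$ adapted to the flag. To lift $(f_i)$, send a basis vector $v$ which first appears in $A_i$ to any lift of $f_i(v)$. A generically surjective map of sheaves on a curve is surjective on $H^1$. Thus $\dim H^1(\mathcal H)\leqslant\ext^1(A_l,B)$, which gives the first inequality. Applying it to the tangent spaces of $\Q(A_\bullet)$ and using \eqref{mono} gives the second.
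\end{proof}

\begin{lemma}\label{equations}
Let $\G$ be a $T$-flat sheaf on $C\times T$. Let $q=[\G_t\onto F]$ be a point of $\Quot_{C\times T/T}(\G)$, with kernel $S$. Then there are an integer $b\geqslant 0$ and a smooth variety $Y$ of dimension $b+\chi(S,F)$ such that a neighborhood of $q$ is isomorphic, over $T$, to the zero scheme of $b$ functions on an open subset of $T\times Y$.
\end{lemma}

\begin{proof}
We may assume that $T$ is affine. Choose $n\gg0$ and a surjection from $V=\OO_C(-nx)^{\oplus a}$ onto $\G$, with $\Ext^1(V,F)=0$. Its kernel $\K$ is flat over $T$ with locally free fibers, so it is locally free. Let $W:=\ker(V\to F)$. Then $\K_t\subset W\subset V$ and $W/\K_t=S$. By \eqref{mono},
$$\Ext^1(W,F)=0\qquad\text{and}\qquad\Ext^1(\K_t,F)=0\,.$$
The first vanishing implies that $[V\onto F]$ has a smooth irreducible neighborhood $Y\subset\Quot_C(V)$ of dimension $\chi(W,F)$ \cite[Proposition 2.2.8]{HL}. Let $\F$ be the universal quotient on $C\times Y$. Near $q$, the relative Quot scheme is the subscheme of $T\times Y$ over which $\K\to\F$ vanishes. By the second vanishing, the direct image of $\K^\vee\otimes\F$ on $T\times Y$ is, near $q$, free of rank $b:=\chi(\K_t,F)$ and compatible with base change. So this subscheme is cut out by $b$ functions. Finally, $\chi(W,F)=b+\chi(S,F)$.
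\end{proof}

\section{Irreducibility of an open subset}

\begin{lemma}\label{nonempty}
If $d_i\geqslant e+rm$ for all $i$, then $\Q$ is not empty.
\end{lemma}

\begin{proof}
Since $E(mx)$ is globally generated, there is an injection $M^{\oplus r}\to E$. The flag $S_i:=M^{\oplus(r-k_i)}$ has $\deg F_i=e+(r-k_i)m\leqslant d_i$. We can raise any one $\deg F_i$ by $1$, as often as needed, without changing the others. To do so, replace $S_i$ by a subsheaf of colength one containing $S_{i-1}$, which exists because $\rk S_i>\rk S_{i-1}$.
\end{proof}

By semicontinuity, the following subset of $\Q$ is open:
$$U:=\{S_\bullet\in\Q:\Ext^1(S_l,E)=0\}\,.$$

\begin{proposition}\label{open}
For any degrees $d_1,\dots,d_l$, the set $U$ is irreducible or empty.
\end{proposition}

\begin{proof}
It suffices to put any two points $S_\bullet,S'_\bullet\in U$ in an irreducible subset of $U$. Choose a line bundle $N$ such that all $S_i\otimes N^{-1}$ and $S'_i\otimes N^{-1}$ are globally generated. Then each inclusion $S_{i-1}\subset S_i$ extends to an injection
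$$S_{i-1}\oplus N^{\oplus(k_{i-1}-k_i)}\longrightarrow S_i$$
with torsion cokernel, and likewise for $S'_\bullet$. The length of the cokernel is determined by $\deg N$ and the type. So both chains are built from the zero bundle by the same sequence of steps of the following two kinds:
\begin{itemize}
\item[(a)] pass from $V$ to $V\oplus N$;
\item[(b)] pass from $V$ to some vector bundle $V'\supset V$ with $V'/V$ of length one.
\end{itemize}

We perform these steps in families, starting over a point. Let $P$ be a variety and $\V$ a vector bundle on $C\times P$. Step (a) leaves $P$ unchanged. In step (b), the choice of $V'$ is the choice of a subsheaf $V'^\vee\subset V^\vee$ of colength one. These choices are parametrized by the projective bundle $P'\to C\times P$ of one-dimensional quotients of $\V^\vee$, which is again a variety. We replace $P$ by $P'$, pull back the bundles already constructed, and take $\V'$ to be the dual of the universal subsheaf on $C\times P'$. At the end we have a variety $P$ and fiberwise injective maps of vector bundles $\V_1\to\dots\to\V_l$ on $C\times P$. Up to isomorphism, both $S_1\to\dots\to S_l$ and $S'_1\to\dots\to S'_l$ occur as fibers.

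Shrink $P$ to the open set where $\Ext^1((\V_l)_p,E)=0$, which retains these two fibers. The spaces $\Hom((\V_l)_p,E)$ now form a vector bundle over $P$. The injective homomorphisms form an open subset $X$ of its total space, so $X$ is irreducible. Over $X$ the sheaves $E/\V_i$ are flat and define a morphism $X\to U$. Its image contains $S_\bullet$ and $S'_\bullet$.
\end{proof}

\section{Dimension of the complement}

For a line subbundle $L\subset E$, that is, a saturated subsheaf of rank one, put
$$Z_L:=\{S_\bullet\in\Q:S_l\cap L\neq0\}\,.$$

\begin{lemma}\label{line}
If $\deg L\geqslant-m$, then $Z_L$ is constructible and
$$\dim Z_L\leqslant\ed\Q-\min_id_i+3h+2(e+rm)+r(g-1)+1\,.$$
\end{lemma}

\begin{proof}
Put $\lambda:=\deg L$ and $B:=E/L$. A flag $S_\bullet$ induces flags $L_i:=S_i\cap L$ in $L$ and $B_i:=(S_i+L)/L$ in the vector bundle $B$. There are exact sequences
\begin{equation}\label{induced}
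0\to L/L_i\to F_i\to B/B_i\to0\,.
\end{equation}
Let $\F_i$ be the universal quotients. By generic flatness, $\Q$ is a finite union of locally closed subvarieties $\Sigma$ over which the cokernels of all the maps $L\to\F_i$ are flat. Over such a $\Sigma$ the sequences \eqref{induced} form flat families. So the types of $L_\bullet$ and $B_\bullet$ are constant, and we get a morphism
$$\Sigma\longrightarrow\Q(L_\bullet)\times\Q(B_\bullet)\,.$$
The set $Z_L$ is the union of those $\Sigma$ on which $L_l\neq0$. Fix one of them.

\smallskip
\emph{The fibers.} A flag $S_\bullet$ inducing a given pair $(L_\bullet,B_\bullet)$ gives maps $s_i:B_i\cong S_i/L_i\subset E/L_i$. They lift the inclusions $B_i\subset B$, and $s_i$ and $s_{i+1}$ induce the same map $B_i\to E/L_{i+1}$. Conversely, any tuple $(s_i)$ with these two properties gives such a flag, with $F_i=\operatorname{coker}s_i$. These tuples, if any exist, form an affine space under $H(B_\bullet,L_\bullet)$. The cokernels of the universal $s_i$ define a morphism from this affine space to $\Q$, whose image contains the fiber of $\Sigma$ over $(L_\bullet,B_\bullet)$. Applying Lemma \ref{hom} and \eqref{mono} to the two factors of the base and to the fibers, we get
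$$\dim\Sigma\leqslant\pair LL+\pair BB+\pair BL+\varepsilon\,,$$
where $\varepsilon:=\ext^1(L,L)+\ext^1(B,B)+\ext^1(B,L)$. By additivity of $\chi$, these three pairings together with $\pair LB$ add up to $\pair SS$. Hence
\begin{equation}\label{stratum}
\dim\Sigma\leqslant\ed\Q-\pair LB+\varepsilon\,.
\end{equation}

\emph{The term $\pair LB$.} Let $j$ be the least index with $L_j\neq0$. For $i\geqslant j$ let $z_i$ be the length of $L/L_i$, so that $z_j\geqslant\dots\geqslant z_l\geqslant0$. By \eqref{induced}, for $i\geqslant j$ the sheaf $B/B_i$ has rank $k_i$ and degree $d_i-z_i$. The line bundle $L_j$ has degree $\lambda-z_j$, and for $i>j$ the sheaf $L_i/L_{i-1}$ is torsion of length $z_{i-1}-z_i$. So \eqref{RR} gives
$$\pair LB=d_j-k_j(\lambda+g-1)+(k_j-1)z_j-\sum_{i>j}k_i(z_{i-1}-z_i)\,.$$
Since $k_i\leqslant k_j-1$ for $i>j$, the last sum is at most $(k_j-1)z_j$. Therefore
\begin{equation}\label{gain}
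\pair LB\geqslant d_j-k_j(\lambda+g-1)\,.
\end{equation}

\emph{The term $\varepsilon$.} We have $\ext^1(L,L)=g$. The exact sequence
$$\Hom(L,B)\to\Ext^1(B,B)\to\Ext^1(E,B)$$
and \eqref{mono} give $\ext^1(B,B)\leqslant\chi(L,B)+2h$. Since $\chi(E,E)=r^2(1-g)\leqslant0$, we have $\hom(B,L)\leqslant\hom(E,E)\leqslant h$, and so $\ext^1(B,L)\leqslant h-\chi(B,L)$. Adding these and using \eqref{RR},
\begin{equation}\label{error}
\varepsilon\leqslant g+3h+2(e-r\lambda)\,.
\end{equation}

Together, \eqref{stratum}, \eqref{gain} and \eqref{error} give
$$\dim\Sigma\leqslant\ed\Q-d_j+3h+2e-(2r-k_j)\lambda+k_j(g-1)+g\,.$$
The Lemma follows, since $-(2r-k_j)\lambda\leqslant2rm$ and $k_j(g-1)+g\leqslant r(g-1)+1$.
\end{proof}

\begin{proposition}\label{complement}
We have $\dim(\Q\setminus U)\leqslant\ed\Q-\min_id_i+c(E)$.
\end{proposition}

\begin{proof}
Let $\PP$ be the projective space of lines in $\Hom(M,E)$. Since $H^1(E(mx))=0$,
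$$\dim\PP=e+rm-r(g-1)-1\,.$$
Consider the closed subset
$$I:=\{([\sigma],S_\bullet)\in\PP\times\Q:\sigma(M)\subset S_l\}\,.$$
If $S_\bullet\notin U$, then Serre duality gives a nonzero map $E\otimes\omega_C^{-1}\to S_l$. As $E\otimes\omega_C^{-1}$ is a quotient of a sum of copies of $M$, there is a nonzero map $M\to S_l$. Thus $\Q\setminus U$ lies in the image of $I$.

The fiber of $I$ over $[\sigma]\in\PP$ lies in $Z_L$, where $L$ is the saturation of $\sigma(M)$, and $\deg L\geqslant-m$. Adding $\dim\PP$ to the bound in Lemma \ref{line} gives the claim.
\end{proof}

\section{Irreducibility of nested Quot schemes when all degrees are large}

\begin{theorem}\label{main}
Suppose that $\delta:=\min_i d_i-c(E)$ is positive.
\begin{enumerate}
\item $\Q$ is irreducible of dimension $\ed\Q$.
\item The map $\Q\to\Q':=\Q^{k_1,\dots,k_{l-1}}_{d_1,\dots,d_{l-1}}(E)$ which forgets $F_l$ is a local complete intersection morphism, and $\Q$ is a local complete intersection.
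\item $\Q$ is integral, and its singular locus has codimension at least $\delta$.
\item $\Q$ is normal if $\delta\geqslant2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $e+rm=\deg E(mx)\geqslant0$, we have $c(E)\geqslant e+rm$. So $\Q$ is not empty, by Lemma \ref{nonempty}.

By induction on $l$, the scheme $\Q'$ is an integral local complete intersection of dimension $\ed\Q'$. (For $l=1$ it is a point, and we put $\F_0:=E$.) The scheme $\Q$ is a relative Quot scheme of the universal quotient $\F_{l-1}$ on $C\times\Q'$. By Lemma \ref{equations}, it is locally cut out by $b$ functions in $\Q'\times Y$, where $Y$ is a smooth variety and
\begin{equation}\label{count}
\dim(\Q'\times Y)-b=\ed\Q'+\chi(S_l/S_{l-1},F_l)=\ed\Q\,.
\end{equation}
So every component of $\Q$ has dimension at least $\ed\Q$. On the other hand, $\dim(\Q\setminus U)\leqslant\ed\Q-\delta$ by Proposition \ref{complement}. Hence $U$ is dense, and $\Q$ is irreducible by Proposition \ref{open}. By Lemma \ref{hom}, the tangent space at a point of $U$ has dimension at most $\ed\Q$. So $U$ is smooth of dimension $\ed\Q$. This proves (1) and the bound on the singular locus.

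By (1) and \eqref{count}, the $b$ local equations cut out a subscheme of codimension $b$ in the Cohen--Macaulay scheme $\Q'\times Y$. They therefore form a regular sequence, which proves (2). In particular $\Q$ is Cohen--Macaulay. By Serre's criteria, it is reduced because it is generically smooth, and it is normal for $\delta\geqslant2$ because it is then smooth in codimension one. This proves (3) and (4).
\end{proof}

The relative statement of \cite[Section 3]{RS} follows because the constant \eqref{constant} is bounded in families.

\begin{corollary}\label{relative}
Let $\A$ be a vector bundle of rank $r$ on $C\times T$, with $T$ irreducible and $\deg\A_t=e$. Then $c:=\sup_tc(\A_t)$ is finite. For $0<k<r$ and $d>c$, the relative Quot scheme $\pi:\Q^k_d(\A)\to T$ satisfies the following.
\begin{enumerate}
\item The fibers of $\pi$ are integral of dimension $n:=dr-ke+k(r-k)(1-g)$.
\item $\pi$ is a flat local complete intersection morphism.
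\item $\Q^k_d(\A)$ is irreducible of dimension $n+\dim T$.
\item For reduced $T$, the scheme $\Q^k_d(\A)$ is generically smooth. If moreover $T$ is smooth in codimension one and $d\geqslant c+2$, then so is $\Q^k_d(\A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The integers $m$ attached to the bundles $\A_t$ are bounded, by Serre's theorems for $C\times T\to T$. The numbers $\ext^1(\A_t,\A_t)$ are bounded by semicontinuity. So $c$ is finite, and (1) is the case $l=1$ of Theorem \ref{main}.

By (1), the equations of Lemma \ref{equations} restrict to a regular sequence on the fibers of $T\times Y\to T$. For a flat local homomorphism of Noetherian local rings, a sequence which is regular on the closed fiber is regular and has flat quotient \cite[Tag 00MG]{Stk}. This gives (2). Thus $\pi$ is open, with irreducible base and fibers, which gives (3). By flatness, $\Q^k_d(\A)$ is smooth at every point which is smooth in its fiber and lies over a smooth point of $T$. So (4) follows from (1) and Theorem \ref{main}(3).
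\end{proof}

\end{document}
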